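# Geometric smoothing through concavity in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nezza, Guedj and Lu proved that the twisted Ricci flow on a compact Riemann surface erodes the atoms of a measure at unit speed, and produces complete metrics away from the remaining atoms. We give a short proof based on two facts: the volume is constant, and the potential is concave in time up to an explicit function. These facts also lead to their bounds on Arnold multiplicities and to their completeness theorem for analytic singularities.

## Introduction

The Kähler-Ricci flow can be started from any positive closed current in a Kähler class [GZ17, DNL17]. Its effect on logarithmic singularities was recently described by Di Nezza, Guedj and Lu [DGL26b]. The purpose of this note is to reach their results by more elementary means.

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$, and set $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Given an $\omega$-psh function $\varphi_0$, let $\varphi_t$ be the maximal solution of

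$$(\omega+dd^c\varphi_t)^n=e^{\dot\varphi_t}\omega^n \tag{MA}$$

starting from $\varphi_0$. Where it is smooth, $\omega_t=\omega+dd^c\varphi_t$ solves $\partial_t\omega_t=-\operatorname{Ric}(\omega_t)+\operatorname{Ric}(\omega)$. The main theorem of [DGL26b] concerns $n=1$.

**Theorem A.** *Let $X$ be a compact Riemann surface. Write $\omega+dd^c\varphi_0=\sum_j m_j\delta_{a_j}+R_0$, where the $a_j$ are distinct, $m_j>0$, and $R_0\ge0$ has no atom. Set $E_t=\{a_j: m_j\ge t\}$. Then for every $t>0$,*

$$\omega_t=\sum_{m_j>t}(m_j-t)\delta_{a_j}+\beta_t,$$

*where $\beta_t$ has no mass on the finite set $E_t$ and is a smooth complete metric on $X\setminus E_t$. In particular $\omega_t$ is a Kähler form on $X$ when $t>\max_j m_j$.*

Every nonzero positive Radon measure is covered, since multiplying $\omega$ by a constant does not change $\operatorname{Ric}(\omega)$. In [DGL26b] the removed set is written $\{a_j:m_j>t\}$. This equals $E_t$ unless $t$ is one of the masses. At $t=m_j$ the point $a_j$ must still be removed, as in [DGL26a], because it is still at infinite distance (Proposition 2.3).

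The original proof uses the partial regularity theorem of [DNL17], equisingular approximation, a comparison principle for singular solutions, and the semigroup property. It also needs a cusp estimate from [DGL26a], which is then made uniform and extended by a second approximation. None of these is used here. Our argument has three steps.

- Conservation of volume and Jensen's inequality show that an atom loses mass at speed at most one.
- Concavity shows that the flow is smooth at a point once $t$ exceeds its initial mass. The chord from time $0$ to that time then gives the exact speed.
- The chord from time $t$ to the time when the atom disappears bounds $\dot\varphi_t$ from below. This is enough to compare $\beta_t$ with a hyperbolic cusp.

The first step and the chord argument work in every dimension. They give the second result of [DGL26b], in which $\lambda$ denotes the Arnold multiplicity.

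**Theorem B.** *If $\lambda(\varphi_0)>0$, then for all $t>0$ and $x\in X$,*

$$\big(\lambda(\varphi_0,x)-t\big)^+\le\lambda(\varphi_t,x)\le\Big(1-\frac{t}{\lambda(\varphi_0)}\Big)^+\lambda(\varphi_0,x).$$

*Hence $\lambda(\varphi_t)=(\lambda(\varphi_0)-t)^+$. Moreover $\omega_t$ is a Kähler form for $t>\lambda(\varphi_0)$.*

Qin has shown that the first inequality can be strict when $n\ge2$ [Qin26]. With the Schwarz lemma we also recover the third result of [DGL26b]. The notation is recalled in Section 3.3.

**Theorem C.** *Assume that $\varphi_0$ has analytic singularities, with log resolution $\pi:Y\to X$ and $\pi^*(\omega+dd^c\varphi_0)=\sum_jm_j[D_j]+R_0$. If the class $\{\lambda(\varphi_0)\Theta+R_0\}$ is Kähler, then for $0<t<t_1=\min_j m_j/(1+b_j)$,*

$$\pi^*\omega_t=\sum_j\big(m_j-(1+b_j)t\big)[D_j]+\beta_t,$$

*where $\beta_t$ is a complete Kähler metric on $Y\setminus\bigcup_j D_j$.*

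Several ingredients are known. Concavity is an estimate of Aronson–Bénilan type [AB79]. It appears in the present form in [DGL26a, Proposition 1.15], and we repeat its short proof. Inequality (1.1) and its combination with Kołodziej's estimate come from [GZ17]. The comparison with a cusp is a variant of Ahlfors' lemma [Ahl38]. Section 3 uses the model potential of [DGL26b] and Tsuji's barrier method [Tsu88], as in [DNL17].

For planar logarithmic diffusion, the linear decay of point masses is due to Vázquez [Váz09], and sharp local smoothing to Topping and Yin [TY17]. Instantaneously complete flows were constructed in [GT11]. Our contribution is to replace the singular comparison arguments by Jensen's inequality and chord inequalities.

The proof of Theorem A occupies Sections 1 and 2 and is independent of Section 3.

## 1. Arnold multiplicity

### 1.1. Definition of the flow

Set $V=\int_X\omega^n$. Choose smooth strictly $\omega$-psh functions $\varphi_{0,k}$ decreasing to $\varphi_0$. After adding a constant, we may assume $\varphi_{0,k}\le0$. The smooth solutions $\varphi_{t,k}$ of (MA) with these initial data exist for all time [Cao85]. We write $\omega_{t,k}=\omega+dd^c\varphi_{t,k}$.

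By the maximum principle, the $\varphi_{t,k}$ are nonpositive and decrease with $k$. The maximal solution is by definition their limit $\varphi_t$. It is $\omega$-psh, is not identically $-\infty$, and does not depend on the approximants [GZ17]. We use nothing else about it.

For a quasi-psh function $\psi$, set

$$\lambda(\psi,x)=\inf\{s>0: e^{-\psi/s}\text{ is integrable near }x\},\qquad \lambda(\psi)=\sup_{x\in X}\lambda(\psi,x).$$

If $s>\lambda(\psi,x)$, then $e^{-\psi/s}$ is in $L^p$ near $x$ for some $p>1$.

### 1.2. Concavity and volume

**Lemma 1.1.** *Let $u$ be a smooth solution of (MA) on $[0,\infty)\times X$. Then*

1. *$t\mapsto u_t-n(t\log t-t)$ is concave;*
2. *$\int_X e^{(u_t-u_0)/t}\omega^n\le V$ for all $t>0$.*

*Proof.* Let $\Delta_t$ be the trace of $dd^c$ with respect to $\omega+dd^cu_t$. Differentiating (MA) twice gives $\ddot u=\Delta_t\dot u$ and

$$(\partial_t-\Delta_t)\ddot u=-|dd^c\dot u|_t^2\le-\ddot u^2/n .$$

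At a positive maximum of $t\ddot u$ on $[0,T]\times X$ we get $0\le\ddot u-t\ddot u^2/n$. Hence $t\ddot u\le n$ everywhere, which is (1).

For (2), Jensen's inequality gives $e^{(u_t-u_0)/t}\le\frac1t\int_0^te^{\dot u_s}ds$, and $\int_Xe^{\dot u_s}\omega^n=V$ for all $s$. ∎

Write $\phi_t=\varphi_t-n(t\log t-t)$, and define $\phi_{t,k}$ likewise. Concavity gives $\dot\phi_{t,k}\le(\phi_{t,k}-\phi_{0,k})/t$, so

$$\omega_{t,k}^n\le e^{n+(\varphi_{t,k}-\varphi_{0,k})/t}\omega^n\le e^{n-\varphi_0/t}\omega^n. \tag{1.1}$$

Concavity passes to the limit $\phi_t$. Thus for $0<t<s$,

$$\varphi_t\ge\Big(1-\frac ts\Big)\varphi_0+\frac ts\varphi_s-nt\log\frac st. \tag{1.2}$$

Finally, Fatou's lemma gives

$$\int_Xe^{(\varphi_t-\varphi_0)/t}\omega^n\le V. \tag{1.3}$$

### 1.3. Decay of singularities

**Proposition 1.2.** *Fix $t>0$ and $x\in X$.*

1. *One has $\lambda(\varphi_t,x)\ge\lambda(\varphi_0,x)-t$.*
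2. *If $s>t$ and $\varphi_s$ is bounded near $x$, then $\lambda(\varphi_t,x)\le(1-t/s)\lambda(\varphi_0,x)$.*

*Proof.* Let $r>\lambda(\varphi_t,x)$. The function $-\varphi_0/(t+r)$ is a convex combination of $(\varphi_t-\varphi_0)/t$ and $-\varphi_t/r$. Hence

$$e^{-\varphi_0/(t+r)}\le e^{(\varphi_t-\varphi_0)/t}+e^{-\varphi_t/r}.$$

By (1.3), the right side is integrable near $x$. So $\lambda(\varphi_0,x)\le t+r$, which proves (1). Statement (2) follows from (1.2). ∎

## 2. Compact Riemann surfaces

In this section $n=1$. We recall the following classical facts about an $\omega$-subharmonic function $\psi$ (see [GZbook]). Let $\nu$ be the mass of $\omega+dd^c\psi$ at $x$, and let $z$ be a coordinate centred at $x$. Then:

- $\lambda(\psi,x)=\nu$;
- $\psi\le\nu\log|z|^2+O(1)$ near $x$;
- the mean of $\psi$ on $\{|z|=r\}$ is $(\nu+o(1))\log r^2$ as $r\to0$.

Let $m(x)$ be the mass of $\omega+dd^c\varphi_0$ at $x$, so that $E_t=\{m\ge t\}$.

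### 2.1. Smoothness

**Lemma 2.1.** *On the open set $\{(t,x):t>m(x)\}$, the function $\varphi$ is a smooth solution of (MA).*

*Proof.* Fix $(t,x)$ with $t>m(x)$. By (1.1), the densities of the $\omega_{t,k}$ are bounded in $L^p(U)$ for some $p>1$ and some neighbourhood $U$ of $x$. Let $G(y,y')=\log d(y,y')^2+O(1)$ be the Green function of $\omega$, normalized to have mean zero. Then

$$\varphi_{t,k}(y)=\frac1V\int_X\varphi_{t,k}\,\omega+\int_XG(y,\cdot)\,\omega_{t,k}.$$

The first term is at least $V^{-1}\int_X\varphi_t\,\omega$. For $y$ close to $x$, split the second integral. The part over $U$ is bounded by Hölder's inequality. The part over $X\setminus U$ is bounded because $\omega_{t,k}$ has mass $V$. So $\varphi_{t,k}$ is bounded near $x$, uniformly in $k$.

Apply this at two times $r,s$ with $m(x)<r<t<s$. For $y$ near $x$, the concave functions $\phi_{\cdot,k}(y)$ are uniformly bounded below at $r$ and $s$, and uniformly bounded above on $[r,s]$. They are therefore uniformly Lipschitz near $t$. Thus $g=\dot\varphi_{\cdot,k}$ is bounded near $(t,x)$, uniformly in $k$.

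The equation $\partial_tg=e^{-g}\Delta_\omega g$ is then uniformly parabolic. The interior Hölder estimate of Krylov–Safonov, followed by Schauder estimates [Lie96], bounds all derivatives of $g$ near $(t,x)$. Since $\Delta_\omega\varphi_{t,k}=e^g-1$, the same holds for $\varphi_{\cdot,k}$, and we may let $k\to\infty$. ∎

### 2.2. Dirac masses

**Lemma 2.2.** *For all $t>0$ and $x\in X$, one has $\omega_t(\{x\})=(m(x)-t)^+$.*

*Proof.* The lower bound is Proposition 1.2(1). By Lemma 2.1, Proposition 1.2(2) applies for every $s>\max(t,m(x))$. Letting $s$ decrease to this number gives the upper bound. ∎

### 2.3. Proof of Theorem A

Lemmas 2.1 and 2.2 give the decomposition of $\omega_t$. They also show that $\beta_t=e^{\dot\varphi_t}\omega$ is smooth and positive on $X\setminus E_t$. Since $X$ is compact and $\int_0\frac{dr}{r|\log r|}=\infty$, completeness follows from the next estimate.

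**Proposition 2.3.** *Let $a$ be an atom of mass $m$. There are a coordinate disc $\mathbb D=\{|z|\le1/2\}$ centred at $a$ and a constant $c>0$ such that, for $0<t\le m$,*

$$\beta_t\ge c\,t\,\frac{dd^c|z|^2}{|z|^2(\log|z|^2)^2}\quad\text{on }\mathbb D\setminus E_t.$$

*Proof.* Choose $\mathbb D$ with $\mathbb D\cap E_{m/2}=\{a\}$. Set $\mathbb D^*=\mathbb D\setminus\{a\}$ and $L=\log|z|^2$. On $X\setminus E_t$ write $\beta_t=te^{f_t}\omega$, where $f_t=\dot\phi_t$. By concavity, $f_t$ is nonincreasing in $t$. Therefore

$$dd^cf_t=\partial_t\beta_t=(1+t\dot f_t)e^{f_t}\omega\le e^{f_t}\omega. \tag{2.1}$$

Let $w=-L-2\log(-L)-C$, so that $dd^cw=2\,dd^c|z|^2/(|z|^2L^2)$. Fix $C>0$ so large that

$$dd^cw\ge e^w\omega\ \text{ on }\mathbb D^*,\qquad w<f_m\ \text{ on }\partial\mathbb D. \tag{2.2}$$

We show that $f_t\ge w$ on $\mathbb D^*$ for $m/2\le t<m$. This suffices: continuity then gives $f_m\ge w$, and monotonicity gives $f_t\ge w$ on $\mathbb D\setminus E_t$ for all $t\le m$.

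Fix such a $t$, and set $v=\max(w-f_t,0)$. By (2.1) and (2.2), $dd^c(w-f_t)\ge0$ wherever $v>0$. So $v$ is subharmonic on $\mathbb D^*$. It vanishes near $\partial\mathbb D$, because $f_t\ge f_m$.

It remains to control $v$ at the puncture. Lemma 2.2 gives $\varphi_t\le(m-t)L+O(1)$. By concavity,

$$f_t\ge\frac{\phi_m-\phi_t}{m-t}\ge\frac{\varphi_m}{m-t}-L-C_t$$

for some $C_t>0$. Since $w\le-L$ and $\varphi_m\le0$, we obtain

$$0\le v\le C_t-\frac{\varphi_m}{m-t}.$$

By Lemma 2.2, $\omega_m$ has no mass at $a$. Hence the mean $M(r)$ of $v$ on $\{|z|=r\}$ is $o(|\log r|)$ as $r\to0$.

On the other hand, $M$ is a nonnegative convex function of $\log r$ that vanishes near $r=1/2$. If it were positive somewhere, it would grow at least linearly in $|\log r|$. So $M\equiv0$, and $v\equiv0$. ∎

This completes the proof of Theorem A.

## 3. Higher dimension

### 3.1. $\mathcal C^2$-estimates

We use two standard facts about smooth solutions $u$ of (MA). Write $\omega_u=\omega+dd^cu_t$.

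- **Parabolic Schwarz lemma** [ST07]. Let $\hat\omega\ge C^{-1}\omega$ be a Kähler metric with bounded curvature on an open set, and let $S=\operatorname{tr}_{\omega_u}\hat\omega$. Then $(\partial_t-\Delta_t)\log S\le BS$, with $B>0$ independent of $u$.
- **Interior regularity** [BG13]. Local bounds on $|u|$, together with local bounds $C^{-1}\omega\le\omega_u\le C\omega$, give interior bounds on all derivatives of $u$.

**Lemma 3.1.** *Let $\hat\omega\ge C^{-1}\omega$ be a Kähler metric with bounded curvature on an open set $\Omega\subset X$. Let $\psi$ be smooth on $[0,T]\times\Omega$ and tend to $-\infty$ at $\partial\Omega$, uniformly in $t$. Assume*

$$\omega+dd^c\psi_t\ge C^{-1}t\,\hat\omega,\qquad e^{\dot\psi_t}\omega^n\le C\hat\omega^n,\qquad \log\operatorname{tr}_\omega\hat\omega\le C(1+|\psi_t|).$$

*Then every smooth solution $u\ge\psi-C$ of (MA) on $[0,T]\times X$ satisfies*

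$$t\log\operatorname{tr}_{\omega_u}\hat\omega\le A(u_t-\psi_t)+A',$$

*where $A,A'>0$ are independent of $u$.*

*Proof.* Set $v=u-\psi$. The first two hypotheses and the inequality $\hat\omega^n\le S^n\omega_u^n$ give

$$(\partial_t-\Delta_t)v\ge-n\log S-C'+tS/C.$$

Let $H=t\log S-Av$, with $A=C(B+1+T)$. Since $u$ is smooth on $X$, the third hypothesis shows that $H\to-\infty$ at $\partial\Omega$. So $H$ attains its maximum, say at $(t_0,x_0)$.

If $t_0=0$, or if $S\le1$ at that point, then $H\le AC$. Otherwise, at that point,

$$0\le(\partial_t-\Delta_t)H\le(1+An)\log S+AC'-t_0S.$$

Thus $t_0S\le C''\sqrt S$. It follows that $H\le2t_0\log(C''/t_0)+AC$, which is bounded above for $t_0\in(0,T]$. ∎

### 3.2. Proof of Theorem B

The lower bound is Proposition 1.2(1).

Let $s>\lambda(\varphi_0)$. By (1.1), the densities $\omega_{s,k}^n/\omega^n$ are bounded in $L^p(X)$ for some $p>1$. By Kołodziej's theorem [Koł98], such a bound controls the oscillation of $\varphi_{s,k}$. Since $\sup_X\varphi_s\le\sup_X\varphi_{s,k}\le0$, the functions $\varphi_{s,k}$ are uniformly bounded. The upper bound follows from Proposition 1.2(2), on letting $s$ decrease to $\max(t,\lambda(\varphi_0))$.

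For smoothness, set $u_t=\varphi_{s+t,k}$. These solutions are uniformly bounded by the maximum principle. Lemma 3.1 with $\Omega=X$, $\hat\omega=\omega$ and $\psi=0$ gives $\omega_u\ge e^{-C/t}\omega$ on bounded time intervals. The first inequality of (1.1), applied to $u$, gives $\omega_u^n\le e^{n+C/t}\omega^n$. So $\omega_u$ is bounded on both sides for $t>0$, and interior regularity concludes the proof. ∎

### 3.3. Analytic singularities

The map $\pi$ identifies $\Omega=\{\varphi_0>-\infty\}$ with $Y\setminus D$, where $D=\sum_jD_j$ has simple normal crossings. Let $\sigma_j$ be a defining section of $D_j$, measured in a hermitian metric of curvature $\Theta_j$. Then

$$\varphi_0\circ\pi=\sum_jm_j\log|\sigma_j|^2+\text{smooth},\qquad\pi^*\omega^n=\prod_j|\sigma_j|^{2b_j}dV_Y,$$

where $m_j>0$ and $dV_Y$ is a smooth volume form. The form $R_0$ is smooth and semipositive, and $\lambda(\varphi_0)=\max_jm_j/(1+b_j)$. Set $\Theta=\sum_j(1+b_j)\Theta_j$ and $|\sigma|=\prod_j|\sigma_j|$.

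*Proof of Theorem C.* Fix $0<T<t_1$. By convexity the class $\{R_0+T\Theta\}$ is Kähler, so $R_0+T(\Theta+dd^ch)>0$ for some smooth function $h$. Scale the hermitian metrics so that the $|\sigma_j|$ are small, and set

$$\rho=h-2\sum_j\log(-\log|\sigma_j|^2),\qquad\hat\omega=R_0+T(\Theta+dd^c\rho).$$

By [CG72, Kob84], $\hat\omega$ is a complete Kähler metric on $\Omega$ with bounded curvature. It dominates a Kähler form of $Y$, and $\hat\omega^n\asymp e^\rho|\sigma|^{-2}dV_Y$.

Put $\eta=\rho-\sum_j(1+b_j)\log|\sigma_j|^2$ and $\psi_t=\varphi_0+t\eta$. On $[0,T]\times\Omega$,

$$\omega+dd^c\psi_t=\Big(1-\frac tT\Big)R_0+\frac tT\hat\omega,\qquad e^\eta\omega^n\asymp\hat\omega^n. \tag{3.1}$$

Since $T<t_1$, we have $\psi_t\le c\log|\sigma|^2+C$ for some $c>0$. Also $\operatorname{tr}_\omega\hat\omega\le C\hat\omega^n/\omega^n\le C'e^\eta$. So $\hat\omega$ and $\psi$ satisfy the hypotheses of Lemma 3.1.

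*Lower bound.* The function $\psi_t+n(t\log t-t)-C_1t-\varphi_{t,k}$ is nonpositive at $t=0$ and tends to $-\infty$ along $D$. At a maximum with $t>0$, we would have $\omega_{t,k}\ge(t/T)\hat\omega$ and $\dot\varphi_{t,k}\le\eta+n\log t-C_1$. For large $C_1$, independent of $k$, this contradicts (3.1). Hence $\varphi_{t,k}\ge\psi_t-C$.

*Upper bound.* Work in a chart where $D=\{z_1\cdots z_p=0\}$ and $\pi^*\omega=dd^cg$. Given $y\notin D$, take the polydisc centred at $y$ with radii $|y_j|/2$ for $j\le p$, and with fixed small radii in the other variables. On it, $g$, $\varphi_0$ and the $\log|z_j|$ for $j\le p$ have oscillation bounded independently of $y$. The submean inequality for $e^{(\varphi_t+g)/t}$ and (1.3) then give

$$e^{(\varphi_t-\varphi_0)(y)/t}\prod_{j\le p}|y_j|^{2(1+b_j)}\le Ce^{C/t}.$$

Thus $\varphi_t\le\psi_t-t\rho+C$ on $[0,T]\times\Omega$.

To remove the term $-t\rho$, fix $0<\varepsilon<1$ and set $\chi_t=\psi_t-\varepsilon\log|\sigma|^2+C_2t$. Since $\rho=o(\log|\sigma|)$ near $D$, we have $\varphi<\chi$ on the parabolic boundary of $[0,T]\times\{|\sigma|\ge\delta\}$ for all small $\delta$. By compactness and monotonicity, the same holds for $\varphi_{\cdot,k}$ when $k$ is large.

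At a maximum of $\varphi_{\cdot,k}-\chi$ off this boundary, we would have

$$\omega_{t,k}\le\omega+dd^c\chi_t\le C\hat\omega\qquad\text{and}\qquad\dot\varphi_{t,k}\ge\eta+C_2.$$

For large $C_2$, independent of $k$, $\delta$ and $\varepsilon$, this contradicts (3.1). Letting $k\to\infty$, then $\delta\to0$, then $\varepsilon\to0$, we get $\varphi_t\le\psi_t+C_2t$.

*Conclusion.* We have shown that $\varphi_t=\psi_t+O(1)$. So the generic Lelong number of $\pi^*\omega_t$ along $D_j$ is $m_j-(1+b_j)t$, which gives the divisorial part.

Lemma 3.1 bounds $\omega_{t,k}$ from below on compact subsets of $(0,T]\times\Omega$, and (1.1) bounds its determinant from above. By interior regularity, $\varphi_{\cdot,k}\to\varphi$ smoothly there. In the limit, Lemma 3.1 gives $\beta_t\ge e^{-C/t}\hat\omega$, so $\beta_t$ is complete. ∎

**Remark 3.2.** In the limit, (1.1) gives $\beta_t^n\le C\hat\omega^n$, so also $\beta_t\le e^{C/t}\hat\omega$. Moreover, the proof only requires $\{R_0+T\Theta\}$ to be Kähler.

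This holds for $T$ slightly less than $1/n$ when $\varphi_0$ has a single singularity $\log|z|^2+\text{smooth}$ and $\pi$ is the blow-up of that point. Normalizing $\varphi_0\le-1$, we obtain

$$\varphi_t=(1-nt)\varphi_0-2t\log(-\varphi_0)+O(1)$$

and the completeness of $\omega_t$ for $0<t<1/n$, as in [DGL26b, Theorem D]. We do not address the two further assertions of that theorem: that the remainder is quasi-psh, and that the constants are uniform as $t\to1/n$.

## References

[AB79] D. G. Aronson, Ph. Bénilan, *Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$*, C. R. Acad. Sci. Paris 288 (1979).

[Ahl38] L. V. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938).

[BG13] S. Boucksom, V. Guedj, *Regularizing properties of the Kähler-Ricci flow*, in Lecture Notes in Math. 2086, Springer, 2013.

[Cao85] H.-D. Cao, *Deformation of Kähler metrics to Kähler-Einstein metrics on compact Kähler manifolds*, Invent. Math. 81 (1985).

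[CG72] J. Carlson, P. Griffiths, *A defect relation for equidimensional holomorphic mappings between algebraic varieties*, Ann. of Math. 95 (1972).

[DGL26a] E. Di Nezza, V. Guedj, C. H. Lu, *Kähler-Ricci flow: from divisors to cusps*, arXiv:2606.15816.

[DGL26b] E. Di Nezza, V. Guedj, C. H. Lu, *Geometric smoothing by the Kähler-Ricci flow*, arXiv:2607.08325.

[DNL17] E. Di Nezza, C. H. Lu, *Uniqueness and short time regularity of the weak Kähler-Ricci flow*, Adv. Math. 305 (2017).

[GT11] G. Giesen, P. M. Topping, *Existence of Ricci flows of incomplete surfaces*, Comm. Partial Differential Equations 36 (2011).

[GZ17] V. Guedj, A. Zeriahi, *Regularizing properties of the twisted Kähler-Ricci flow*, J. Reine Angew. Math. 729 (2017).

[GZbook] V. Guedj, A. Zeriahi, *Degenerate complex Monge-Ampère equations*, EMS, 2017.

[Kob84] R. Kobayashi, *Kähler-Einstein metric on an open algebraic manifold*, Osaka J. Math. 21 (1984).

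[Koł98] S. Kołodziej, *The complex Monge-Ampère equation*, Acta Math. 180 (1998).

[Lie96] G. M. Lieberman, *Second order parabolic differential equations*, World Scientific, 1996.

[Qin26] X. Qin, *Failure of the local decay formula for Arnold multiplicities under twisted Kähler–Ricci flow*, arXiv:2608.30302.

[ST07] J. Song, G. Tian, *The Kähler-Ricci flow on surfaces of positive Kodaira dimension*, Invent. Math. 170 (2007).

[Tsu88] H. Tsuji, *Existence and degeneration of Kähler-Einstein metrics on minimal algebraic varieties of general type*, Math. Ann. 281 (1988).

[TY17] P. M. Topping, H. Yin, *Sharp decay estimates for the logarithmic fast diffusion equation and the Ricci flow on surfaces*, Ann. PDE 3 (2017).

[Váz09] J. L. Vázquez, *Measure-valued solutions and the phenomenon of blow-down in logarithmic diffusion*, J. Math. Anal. Appl. 352 (2009).
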